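\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}

\title[Necks of harmonic maps with finite index]
{Necks of Harmonic Maps with Finite Index:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Liu and Wang proved that if a sequence of $\alpha$-harmonic maps from a
closed surface, with $\alpha\searrow1$, has bounded energy and bounded index,
and the target has positive Ricci curvature, then its necks converge to
geodesics of finite length. They proved the same for harmonic maps from
degenerating surfaces. We give one short proof of both theorems, including the
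convergence to geodesics, for any number of bubbles and with an explicit bound
on the length. It uses a Liouville argument at a weighted maximum of the
gradient and an ordinary differential equation for the flux through a circle.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\Sigma,g)$ be a closed Riemann surface and let $N$ be a closed Riemannian
manifold of dimension $n\ge2$, isometrically embedded in $\R^K$. For
$\alpha\ge1$ and $u:\Sigma\to N$, put
$$E_\alpha(u)=\frac12\int_\Sigma\big\{(1+|du|_g^2)^\alpha-1\big\}\,dV_g .$$
Critical points of $E_\alpha$ are called $\alpha$-harmonic maps. For $\alpha=1$
we get the conformally invariant Dirichlet energy $E$ and harmonic maps. Sacks
and Uhlenbeck \cite{SU} introduced $E_\alpha$, showed that its critical points
are smooth for $\alpha$ near $1$, and obtained harmonic maps by letting
$\alpha\searrow1$.

We consider two kinds of sequences $\{u_k\}$ of bounded energy:
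$\alpha_k$-harmonic maps from $(\Sigma,g)$ with $\alpha_k\searrow1$, and
harmonic maps from surfaces $(\Sigma,g_k)$ whose conformal classes diverge.
Both may blow up. A \emph{neck} of $\{u_k\}$ is a sequence of cylinders
$Z_k=[a_k,b_k]\times S^1$, with interiors conformally embedded in $\Sigma$,
such that
$$b_k-a_k\to\infty,\qquad \max_{Z_k}|\nabla u_k|\to0 .$$
Here and below $\nabla$ and $\Delta$ refer to the flat metric $dt^2+d\theta^2$,
and $S^1=\R/2\pi\mathbb Z$. For the first kind of sequence, $Z_k$ is an annulus
$z=x_k+e^{t+i\theta}$ in a fixed closed isothermal disc. For the second kind it
may also lie in a collar, or in a flat torus cut open along a circle.

Necks arise from the standard bubble tree construction (see
\cite{SU,DT,P,LW,Z}), in which we replace the usual double limit by a diagonal
sequence. Along a subsequence, $\Sigma$ splits into finitely many necks and
finitely many other pieces. On each of the other pieces the suitably rescaled
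maps converge, away from punctures, to a harmonic map (a base map or a bubble,
possibly constant). The Dirichlet energy of the piece tends to that of its
limit, and the images of its boundary circles tend to the values of the limit
at the punctures. The construction leaves two questions: whether the necks
carry energy, and what their images converge to.

To state the answer, set
$$s_k(t)=\int_{a_k}^t|\partial_tu_k(\tau,0)|\,d\tau .$$
We say that the neck \emph{converges to a geodesic of length} $L\in[0,\infty)$
if there is a unit speed geodesic $\gamma:\R\to N$ such that
\begin{equation}\label{conv}
s_k(b_k)\to L,\qquad
\max_{(t,\theta)\in Z_k}\big|u_k(t,\theta)-\gamma(s_k(t))\big|\to0 .
\end{equation}
Then $u_k(Z_k)$ tends to $\gamma([0,L])$ in the Hausdorff distance, and the
images of the two boundary circles tend to $\gamma(0)$ and $\gamma(L)$.

Chen and Tian \cite{CT} showed that the necks of a minimizing sequence are
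geodesics of finite length. The necks of general sequences were analysed by Li
and Wang \cite{LW}, Zhu \cite{Z}, and Chen, Li and Wang \cite{CLW}. They may
have infinite length and may carry energy \cite{P,LW,LW2}. Li, Liu and Wang
\cite{LLW} excluded this when the index is bounded and the Ricci curvature is
positive. We reprove their two theorems in the following quantitative form,
where
$$\ell_N=\pi\sqrt{(n-1)/\lambda}.$$

\begin{thm}\label{main1}
Assume $\Ric_N\ge\lambda>0$. Let $\alpha_k\searrow1$, and let
$u_k:(\Sigma,g)\to N$ be $\alpha_k$-harmonic maps with $E_{\alpha_k}(u_k)\le C$
and with index at most $m$. Then, along a subsequence, every neck of $\{u_k\}$
converges to a geodesic of length at most $(m+1)\ell_N$.
\end{thm}

\begin{thm}\label{main2}
Assume $\Ric_N\ge\lambda>0$. Let $\Sigma$ have positive genus, and let $g_k$ be
hyperbolic metrics, or flat metrics of area one, which diverge in the moduli
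space. Let $u_k:(\Sigma,g_k)\to N$ be harmonic maps with $E(u_k)\le C$ and with
index at most $m$. Then, along a subsequence, every neck of $\{u_k\}$ converges
to a geodesic of length at most $(m+1)\ell_N$.
\end{thm}

In \cite{LLW} the energy identity is deduced from these theorems by quoting
\cite{CT,LW}. We include a direct deduction in Section \ref{sec:energy}.

\begin{cor}\label{cor}
In both theorems the energy identity holds: along the subsequence of the bubble
tree construction, $E_{\alpha_k}(u_k)$ (respectively $E(u_k)$) tends to the sum
of the Dirichlet energies of the base map and the bubbles.
\end{cor}

\begin{rem}
The proof of Theorem \ref{main1} in \cite{LLW} reduces to one bubble and then
uses the asymptotics of \cite{LW}, which give the speed of the neck in terms of
$\sqrt{\alpha_k-1}$, the blow-up radius and the energy of the bubble. Theorem
\ref{main2} needs a second analysis, based on the Hopf differential
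\cite{CLW}. Here the speed is never computed: we normalize by the flux of the
equation through a circle, which is almost constant in size whatever that size
may be. The proofs of the two theorems thus need no Pohozaev identity, Hopf
differential, three-circle inequality or induction on bubbles, and no bound on
$\|du_k\|_\infty^{\alpha_k-1}$. The only elliptic estimate they use is the
$L^p$ estimate for the Laplacian.
\end{rem}

\begin{rem}
The idea of transplanting the Bonnet--Myers fields to the neck by projection is
that of \cite{LLW}. It is normalized differently here, but otherwise unchanged.
Dividing a neck by its speed to get a harmonic function on a cylinder is also a
known device; see \cite{LW,CLW}. The result closest to our Lemma \ref{linear}
is due to Li and Qi \cite{LQ}. Developing the three-circle method of Qing and
Tian \cite{QT}, they split a long cylinder into decaying ends and an
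asymptotically linear middle, and they derive the equation of the limit curve.
We obtain such a splitting from a single weighted maximum, a variant of the
familiar point-picking argument. For related work, see Gao and Zhu \cite{GZ} on
surfaces of prescribed mean curvature, Rupflin \cite{R} on almost harmonic
maps, and Da Lio, Rivi\`ere and Schlagenhauf \cite{DRS} on the contribution of
geodesic necks of finite length to the index.
\end{rem}

\section{The Proof of Theorem \ref{main1}}\label{sec:proof}

We show that, apart from two ends of negligible length, a neck is nearly
one-dimensional. One ordinary differential equation then gives both the
limiting geodesic and the limit of the second variation.

Throughout this section $\alpha_k\ge1$, $\alpha_k\to1$, and $u_k:Z_k\to N$ is a
smooth $\alpha_k$-harmonic map for a metric $\rho_k^2(dt^2+d\theta^2)$. We
assume only that
\begin{equation}\label{hyp}
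|\nabla\log\rho_k|\le C,\qquad \epsilon_k:=\max_{Z_k}|\nabla u_k|\to0 .
\end{equation}
We often omit the subscript $k$, and $o(1)$ refers to $k\to\infty$.

\subsection{The index of an $\alpha$-harmonic map}

Let $A$ be the second fundamental form of $N$, with the sign for which
geodesics satisfy $\gamma''=A(\gamma)(\gamma',\gamma')$. Let $P(y)$ be the
orthogonal projection onto $T_yN$. We extend $A(y)$ to $\R^K$ by composing its
arguments with $P(y)$. The Euler--Lagrange equation on $Z_k$ is
\begin{equation}\label{EL}
\operatorname{div}(w\nabla u)=w\,A(u)(\nabla u,\nabla u),\qquad
w=(1+\rho^{-2}|\nabla u|^2)^{\alpha-1}.
\end{equation}
Differentiating $\log w$ gives
$|\nabla\log w|\,|\nabla u|\le C(\alpha-1)(|\nabla^2u|+|\nabla u|)$. Therefore
\begin{equation}\label{almost}
|\Delta u_k|\le\delta_k\big(|\nabla^2u_k|+|\nabla u_k|\big),\qquad
\delta_k=C(\alpha_k-1+\epsilon_k)\to0 .
\end{equation}

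The index of $u$ is the largest dimension of a space of sections of $u^{-1}TN$
on which $\delta^2E_\alpha$ is negative definite. Write $D$ for the covariant
derivative, $R$ for the curvature tensor of $N$, and
$$\mathcal R(V)=R(V,\partial_tu,\partial_tu,V)
+R(V,\partial_\theta u,\partial_\theta u,V).$$
For $V$ supported in the interior of $Z_k$, the second variation formula (see
\cite{MM}) and the Cauchy--Schwarz inequality give
\begin{equation}\label{second}
\begin{split}
\delta^2E_\alpha(V,V)
&=\alpha\int w\Big(|DV|^2-\mathcal R(V)
+2(\alpha-1)\frac{\langle\nabla u,DV\rangle^2}{\rho^2+|\nabla u|^2}\Big)
dt\,d\theta\\
&\le\alpha\int w\big((2\alpha-1)|DV|^2-\mathcal R(V)\big)\,dt\,d\theta .
\end{split}
\end{equation}

\subsection{The shape of the necks}

Put
$$f_k(t)=\max_\theta|\nabla u_k(t,\theta)|,\qquad
\sigma_k(t)=|\partial_tu_k(t,0)| .$$

\begin{lem}\label{linear}
There are closed intervals $J_k\subset[a_k,b_k]$, possibly empty, such that:
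\begin{enumerate}
\item[(i)] $\int_{[a_k,b_k]\setminus J_k}f_k\,dt\to0$;
\item[(ii)] $\sigma_k>0$ on $J_k$ for large $k$, and uniformly on
$J_k\times S^1$,
$$\partial_tu_k(t,\theta)=\partial_tu_k(t,0)+o(1)\sigma_k(t),\qquad
\partial_\theta u_k(t,\theta)=o(1)\sigma_k(t).$$
\end{enumerate}
\end{lem}

\begin{proof}
If $\epsilon_k=0$, take $J_k=\emptyset$. Otherwise let
$d(t)=\min\{t-a_k,b_k-t\}$ and define
$$M(t)=\max_{t'\in[a_k,b_k]}e^{-|t-t'|/2}f_k(t'),\qquad
J_k=\big\{t:\ e^{d(t)/2}M(t)\ge\sqrt{\epsilon_k}\big\}.$$
The function $e^{(t-a_k)/2}M(t)$ is nondecreasing and $e^{(b_k-t)/2}M(t)$ is
nonincreasing, so $J_k$ is an interval. Outside $J_k$ we have
$f_k\le M<\sqrt{\epsilon_k}\,e^{-d/2}$, so the integral in (i) is at most
$4\sqrt{\epsilon_k}$.

For (ii), it suffices to check the assertion along a subsequence of any given
sequence of points $t_k\in J_k$. Let $\hat t_k$ attain the maximum defining
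$M(t_k)$. Since $d$ is $1$-Lipschitz,
$$\epsilon_k\ge f_k(\hat t_k)=e^{|t_k-\hat t_k|/2}M(t_k)
\ge\sqrt{\epsilon_k}\,e^{-d(\hat t_k)/2}.$$
Hence $f_k(\hat t_k)>0$ and $d(\hat t_k)\to\infty$. By maximality,
\begin{equation}\label{max}
\frac{f_k(\hat t_k+\tau)}{f_k(\hat t_k)}
\le e^{(|t_k-\hat t_k-\tau|-|t_k-\hat t_k|)/2}\le e^{|\tau|/2}.
\end{equation}
So the maps
$$v_k(\tau,\theta)=
\frac{u_k(\hat t_k+\tau,\theta)-u_k(\hat t_k,0)}{f_k(\hat t_k)},$$
whose domains exhaust $\R\times S^1$, are locally bounded in $C^1$. They also
satisfy \eqref{almost}. For a fixed cut-off function $\eta$, the
Calder\'on--Zygmund estimate gives
$$\|\nabla^2(\eta v_k)\|_{L^4}\le C_\eta\|\Delta(\eta v_k)\|_{L^4}+C_\eta
\le C_\eta'\delta_k\|\nabla^2(\eta v_k)\|_{L^4}+C_\eta' .$$
Thus $v_k$ is bounded in $W^{2,4}_{loc}$, and a subsequence converges in
$C^1_{loc}$ to a harmonic function $v:\R\times S^1\to\R^K$ with
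$|\nabla v|\le e^{|\tau|/2}$. For $j\ne0$ the $j$-th Fourier coefficient of $v$
is a combination of $e^{j\tau}$ and $e^{-j\tau}$, so the growth bound forces it
to vanish. Therefore $v=\tau\xi$ for some $\xi\in\R^K$, and $|\xi|=1$ because
$\max_\theta|\nabla v_k(0,\theta)|=1$.

It follows that the left side of \eqref{max} tends to $1$, locally uniformly in
$\tau$. But for $\tau$ between $0$ and $t_k-\hat t_k$, the middle term of
\eqref{max} equals $e^{-|\tau|/2}$. Hence $t_k-\hat t_k\to0$. Consequently
$$f_k(\hat t_k)^{-1}(\partial_tu_k,\partial_\theta u_k)(t_k,\theta)\to(\xi,0)$$
uniformly in $\theta$, which proves (ii).
\end{proof}

When $J_k\neq\emptyset$, parametrize the curve $u_k(\cdot,0)|_{J_k}$ by arc
length $s$, so that $ds=\sigma_k\,dt$, and call it $c_k:[0,\Lambda_k]\to N$.
We use $(s,\theta)$ as coordinates on $J_k\times S^1$. In the rest of this
section a prime on a function of $s$ denotes $d/ds$.

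\begin{lem}\label{flux}
Suppose $J_k\ne\emptyset$. Along a subsequence, there are a unit speed geodesic
$\gamma:\R\to N$ and constants $q_k>0$ such that, for each $S>0$, uniformly for
$0\le s\le\min\{S,\Lambda_k\}$ and $\theta\in S^1$,
$$u_k=\gamma(s)+o(1),\qquad \partial_su_k=\gamma'(s)+o(1),\qquad
w_k\sigma_k=(1+o(1))\,q_k .$$
\end{lem}

\begin{proof}
By Lemma \ref{linear} and \eqref{hyp}, uniformly on $J_k\times S^1$,
\begin{equation}\label{circle}
u=c+o(1),\qquad\partial_tu=\sigma(c'+o(1)),\qquad\partial_\theta u=o(1)\sigma .
\end{equation}
Hence $1+\rho^{-2}|\nabla u|^2$ varies on each circle by at most a bounded
factor. As $\alpha\to1$, this gives $w(t,\theta)=(1+o(1))w(t,0)$.

Consider the flux
$$p=\frac1{2\pi}\int_0^{2\pi}w\,\partial_tu\,d\theta
=w\sigma\,\big(c'+o(1)\big).$$
Integrating \eqref{EL} over a circle, we find
$$p'=\frac1{2\pi\sigma}\int_0^{2\pi}w\,A(u)(\nabla u,\nabla u)\,d\theta
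=w\sigma\,\big(A(c)(c',c')+o(1)\big).$$
Thus $|p|=(1+o(1))w\sigma$, and the unit vector $\nu=p/|p|$ equals $c'+o(1)$.
Since $A(c)(c',c')$ is orthogonal to $c'$, we obtain
$$(\log|p|)'=o(1),\qquad c'=\nu+o(1),\qquad \nu'=A(c)(\nu,\nu)+o(1).$$
The first equation gives the last assertion, with $q_k=|p_k|$ at $s=0$. The
other two form the geodesic equation, up to an error which tends uniformly to
zero. Pass to a subsequence along which $(c_k(0),\nu_k(0))$ converges. The
limit is a unit tangent vector of $N$; let $\gamma$ be the geodesic it
determines. By Gronwall's inequality, $(c_k,\nu_k)-(\gamma,\gamma')\to0$
uniformly on $[0,\min\{S,\Lambda_k\}]$. Together with \eqref{circle}, this
proves the lemma.
\end{proof}

\subsection{The index of the necks}

The index form of $\gamma$ is
$$I_\gamma(X,X)=\int\big(|D_sX|^2-R(X,\gamma',\gamma',X)\big)\,ds .$$

\begin{lem}\label{test}
In Lemma \ref{flux}, suppose that $\Lambda_k\ge S$ for all $k$. Let $X$ be a
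smooth vector field along $\gamma$, compactly supported in $(0,S)$, with
$I_\gamma(X,X)<0$. Define $V_k=P(u_k)X(s)$ for $0<s<S$, and $V_k=0$ elsewhere.
Then $\delta^2E_{\alpha_k}(V_k,V_k)<0$ for large $k$.
\end{lem}

\begin{proof}
By Lemma \ref{flux} and \eqref{circle}, uniformly for $0\le s\le S$,
$$V_k=X+o(1),\qquad D_tV_k=\sigma_k\big(D_sX+o(1)\big),\qquad
D_\theta V_k=o(1)\sigma_k,$$
and $\mathcal R(V_k)=\sigma_k^2\big(R(X,\gamma',\gamma',X)+o(1)\big)$. Moreover
$$w_k\sigma_k^2\,dt=w_k\sigma_k\,ds=(1+o(1))\,q_k\,ds .$$
So \eqref{second} yields
$\delta^2E_{\alpha_k}(V_k,V_k)\le2\pi q_k\big(I_\gamma(X,X)+o(1)\big)$.
\end{proof}

\begin{pro}\label{neck}
Assume \eqref{hyp} and $\Ric_N\ge\lambda>0$. Suppose that $u_k$ has index at
most $m$ with respect to sections supported in the interior of $Z_k$. Then,
along a subsequence, \eqref{conv} holds with some $L\le(m+1)\ell_N$, and
$\int_{a_k}^{b_k}f_k\,dt\to L$.
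\end{pro}

\begin{proof}
If $J_k=\emptyset$ along a subsequence, then $\int f_k\,dt\to0$ and
$\operatorname{diam}u_k(Z_k)\to0$, so the conclusion holds with $L=0$.
Otherwise take a subsequence as in Lemma \ref{flux} along which
$\Lambda_k\to L\in[0,\infty]$.

Suppose $L>(m+1)\ell$ for some $\ell>\ell_N$, and put $S=(m+1)\ell$. Let
$Y_1,\dots,Y_{n-1}$ be parallel orthonormal fields normal to $\gamma$. On each
interval $[j\ell,(j+1)\ell]$, $0\le j\le m$, the fields
$X_i=\sin(\pi s/\ell)Y_i$ vanish at both ends and satisfy
$$\sum_{i=1}^{n-1}I_\gamma(X_i,X_i)
\le\frac\ell2\Big(\frac{(n-1)\pi^2}{\ell^2}-\lambda\Big)<0 .$$
So one of them has negative index form. Approximate it in $W^{1,2}$ by a smooth
field compactly supported in the open interval. For large $k$, Lemma \ref{test}
now gives $m+1$ sections with disjoint supports and negative second variation.
Then the index is at least $m+1$, a contradiction. Hence $L\le(m+1)\ell_N$.

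Lemma \ref{flux} with $S=L+1$ therefore gives $u_k=\gamma(s)+o(1)$ on all of
$J_k\times S^1$. By Lemma \ref{linear}(i) and \eqref{hyp}, both $u_k$ and $s_k$
have oscillation $o(1)$ on each component of $Z_k\setminus(J_k\times S^1)$. In
particular $s_k=s+o(1)$ on $J_k$, and \eqref{conv} follows. Finally
$f_k=(1+o(1))\sigma_k$ on $J_k$, so
$\int f_k\,dt=(1+o(1))\Lambda_k+o(1)\to L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Write $g=e^{2\varphi}|dz|^2$ on an isothermal disc containing the neck. With
$z=x_k+e^{t+i\theta}$ we have $\rho_k=e^{t+\varphi}$, so \eqref{hyp} holds.
Sections supported in the interior of $Z_k$ extend by zero to $\Sigma$. Apply
Proposition \ref{neck} to each of the finitely many necks in turn.
\end{proof}

\section{The Proof of Theorem \ref{main2}}

Harmonicity and the second variation of $E$ are conformally invariant. On any
neck we may therefore replace $g_k$ by $dt^2+d\theta^2$, and then \eqref{hyp}
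holds with $\alpha_k=1$ and $\rho_k=1$. Sections supported in the interior of
$Z_k$ again extend by zero to $\Sigma$, so Proposition \ref{neck} proves
Theorem \ref{main2}. \qed

\section{The Proof of Corollary \ref{cor}}\label{sec:energy}

This section is not needed for the two theorems. It suffices to argue along
subsequences. On every neck, Proposition \ref{neck} gives
$$E(u_k,Z_k)\le\pi\epsilon_k\int_{a_k}^{b_k}f_k\,dt\to0 .$$
This proves the identity for the Dirichlet energy in both settings. It remains
to show, in the setting of Theorem \ref{main1}, that
$E_{\alpha_k}(u_k)-E(u_k)\to0$. Since
$$E\le E_\alpha\le\alpha\,(1+\max|du|_g^2)^{\alpha-1}E,$$
we may assume that $r_k^{-1}:=\max|du_k|_g=|du_k|_g(x_k)\to\infty$, and we need
only prove
\begin{equation}\label{goal}
(\alpha_k-1)\log r_k\to0 .
\end{equation}
As in \cite{LW}, a Pohozaev identity bounds the speed from below.

Use coordinates $z=x_k+e^{t+i\theta}$, $t\le t_0$, where $t_0$ is fixed so that
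$\partial_t\log\rho\ge\frac12$. Let $F(y)=(1+y)^\alpha-1$ and
$G(y)=yF'(y)-F(y)$, and put
$$H(t)=\int_0^{2\pi}\Big(\alpha w|\partial_tu|^2
-\tfrac12\rho^2F(|du|_g^2)\Big)d\theta .$$
Multiplying \eqref{EL} by $\partial_tu$ and integrating by parts in $\theta$,
we get
$$\frac{dH}{dt}=\int_0^{2\pi}(\partial_t\log\rho)\,G(|du|_g^2)\,\rho^2\,d\theta,
\qquad H(-\infty)=0 .$$
From $G(0)=0$ and $G'(y)=\alpha(\alpha-1)y(1+y)^{\alpha-2}$ we see that
$G\ge0$, and that $G(y)\ge c(\alpha-1)y^\alpha$ for $y\ge2$. Here $c>0$ denotes
constants independent of $k$. The maps $z\mapsto u_k(x_k+r_kz)$ have bounded
gradients and subconverge in $C^1_{loc}$ \cite{SU}, so
$|du_k|_g\ge1/(2r_k)$ on a disc $|z-x_k|\le cr_k$. Also
$w\le Cr_k^{2-2\alpha}$ everywhere. Thus, for $\log r_k\le t\le t_0$,
$$c(\alpha_k-1)r_k^{2-2\alpha_k}\le H(t)\le Cr_k^{2-2\alpha_k}f_k(t)^2 ,$$
and hence $f_k\ge c\sqrt{\alpha_k-1}$ on this interval.

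Let $T_k=t_0-\log r_k$, and divide $[\log r_k,t_0]$ into
$\lceil T_k^{1/4}\rceil$ equal intervals. Over one of them the Dirichlet energy
is at most $CT_k^{-1/4}$. The $\varepsilon$-regularity theorem of \cite{SU}
(see \cite[Section 2]{LW} for its rescaled form) states that
$$f_k(t)^2\le C\int_{[t-1,t+1]\times S^1}|\nabla u_k|^2$$
whenever this integral and $\alpha_k-1$ are smaller than a fixed positive
constant. So the chosen interval, shortened by $1$ at each end, defines a neck.
Proposition \ref{neck} bounds the integral of $f_k$ over it, which gives
$\sqrt{\alpha_k-1}\;T_k^{3/4}\le C$. Hence
$(\alpha_k-1)T_k\le CT_k^{-1/2}\to0$, and \eqref{goal} follows. \qed

\begin{thebibliography}{99}

\bibitem{CT} J. Chen and G. Tian, \emph{Compactification of moduli space of
harmonic mappings}, Comment. Math. Helv. \textbf{74} (1999), 201--237.

\bibitem{CLW} L. Chen, Y. Li and Y. Wang, \emph{The refined analysis on the
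convergence behavior of harmonic map sequence from cylinders}, J. Geom. Anal.
\textbf{22} (2012), 942--963.

\bibitem{DRS} F. Da Lio, T. Rivi\`ere and D. Schlagenhauf, \emph{Improved Morse
index stability for sequences of harmonic maps from degenerating Riemann
surfaces}, arXiv:2604.17495.

\bibitem{DT} W. Ding and G. Tian, \emph{Energy identity for a class of
approximate harmonic maps from surfaces}, Comm. Anal. Geom. \textbf{3} (1995),
543--554.

\bibitem{GZ} R. Gao and M. Zhu, \emph{Min-max theory and existence of H-spheres
with arbitrary codimensions}, arXiv:2407.11945.

\bibitem{LLW} Y. Li, L. Liu and Y. Wang, \emph{Blowup behavior of harmonic maps
with finite index}, Calc. Var. Partial Differential Equations \textbf{56}
(2017); arXiv:1512.05970.

\bibitem{LQ} Y. Li and W. Qi, \emph{Three-circle inequalities for almost
harmonic functions on cylinders}, arXiv:2610.23648.

\bibitem{LW} Y. Li and Y. Wang, \emph{A weak energy identity and the length of
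necks for a sequence of Sacks--Uhlenbeck $\alpha$-harmonic maps}, Adv. Math.
\textbf{225} (2010), 1134--1184; arXiv:0804.4404.

\bibitem{LW2} Y. Li and Y. Wang, \emph{A counterexample to the energy identity
for sequences of $\alpha$-harmonic maps}, Pacific J. Math. \textbf{274} (2015),
107--123.

\bibitem{MM} M. Micallef and J. D. Moore, \emph{Minimal two-spheres and the
topology of manifolds with positive curvature on totally isotropic two-planes},
Ann. of Math. \textbf{127} (1988), 199--227.

\bibitem{P} T. H. Parker, \emph{Bubble tree convergence for harmonic maps},
J. Differential Geom. \textbf{44} (1996), 595--633.

\bibitem{QT} J. Qing and G. Tian, \emph{Bubbling of the heat flows for harmonic
maps from surfaces}, Comm. Pure Appl. Math. \textbf{50} (1997), 295--310.

\bibitem{R} M. Rupflin, \emph{Convergence of almost harmonic maps to geodesic
bubble trees}, arXiv:2210.13367.

\bibitem{SU} J. Sacks and K. Uhlenbeck, \emph{The existence of minimal
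immersions of $2$-spheres}, Ann. of Math. \textbf{113} (1981), 1--24.

\bibitem{Z} M. Zhu, \emph{Harmonic maps from degenerating Riemann surfaces},
Math. Z. \textbf{264} (2010), 63--85.

\end{thebibliography}

\end{document}
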